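# Teter's theorem without symmetry: the exact range of the Huneke–Vraciu criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be an Artinian local ring, $g(R)$ its Gorenstein colength, and $s(R)$ the least colength of an ideal isomorphic to its Matlis dual. We prove that the supremum of $g(R)$ over all rings with $s(R)=c$ is $0,1,2,4$ for $c=0,1,2,3$, and is infinite for every $c\ge 4$. In particular, the theorems of Huneke–Vraciu (colength one) and Ananthnarayan (colength two) hold for all Artinian local rings, and the analogous statement fails in every higher colength. We also disprove the inequality $g(R)\le \ell(R/\operatorname{soc}R)$. These results answer questions of Ananthnarayan.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a commutative Artinian local ring, $\omega$ is the injective hull of $k$, $M^\vee=\operatorname{Hom}_R(M,\omega)$, and $\ell$ denotes length.

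A *form* on a finitely generated module $M$ is an $R$-bilinear map $B\colon M\times M\to\omega$. It is *perfect* if $x\mapsto B(x,-)$ is an isomorphism $M\to M^\vee$. Since $\ell(M)=\ell(M^\vee)$, injectivity suffices. We call $M$ *self-dual* if it has a perfect form, that is, if $M\cong M^\vee$. We call it *symmetrically self-dual* if it has a perfect symmetric form.

A *Gorenstein cover* of $R$ is an Artinian Gorenstein local ring $S$ with a surjection onto $R$. Put

$$
\begin{aligned}
g(R)&=\min\{\ell(S)-\ell(R): S\text{ is a Gorenstein cover of }R\},\\
s(R)&=\min\{\ell(R/\mathfrak a):\mathfrak a\text{ is a self-dual ideal}\},\\
s^+(R)&=\min\{\ell(R/\mathfrak a):\mathfrak a\text{ is a symmetrically self-dual ideal}\}.
\end{aligned}
$$

The number $g(R)$ is the Gorenstein colength of [A1].

### Previous results

Teter [T] proved that $R\cong S/\operatorname{soc}S$ for an Artinian Gorenstein local ring $S$ if and only if $\mathfrak m$ is symmetrically self-dual. Huneke and Vraciu [HV, Theorem 2.5] showed that the symmetry can be dropped if $2$ is a unit and $\operatorname{soc}R\subseteq\mathfrak m^2$. The best later results that I know of are the following.

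* **Colength one.** By work of Ananthnarayan–Avramov–Moore [AAM] and Elias–Silva Takatuji [ES], the Huneke–Vraciu criterion holds if either $2$ is a unit, or $R$ is equicharacteristic and $\operatorname{soc}R\subseteq \mathfrak m^2$. See [K, Theorem 1.1] for this combined statement.
* **Colength two.** Write $R=T/I$ with $(T,\mathfrak n)$ regular local. If $2$ is a unit and $I\subseteq\mathfrak n^6$, then $g(R)\le2$ if and only if $s(R)\le 2$ [A1, Theorem 5.5]. For algebras over a field, Elias and Homs [EH] characterized colength two in terms of inverse systems, and [EHM] made this algorithmic.
* **Higher colength.** Let $\mathfrak a=K/I$ be self-dual, with $K$ a parameter ideal of $T$. Then $g(R)\le\ell(R/\mathfrak a)$ if $\mathfrak a$ is symmetrically self-dual and $I\subseteq K^2$, or if $2$ is a unit and $I\subseteq K^3$ [A1, Corollaries 5.2 and 5.4]. Further sufficient conditions are in [A1, Theorems 4.7 and 5.1].

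Ananthnarayan proved that $s(R)\le g(R)$ and asked whether equality always holds [A1, Question 3.9]. He also asked whether every self-dual ideal $\mathfrak a$ yields a cover with $\ell(S)-\ell(R)=\ell(R/\mathfrak a)$ [A1, Question 3.10]. A weaker question is whether $g(R)\le\ell(R/\operatorname{soc}R)$ [A2, Question 1.5]. He proved this inequality for quotients of two-dimensional regular local rings with infinite residue field. To my knowledge, all three questions have remained open.

### New results

**Theorem A.** *Let $R$ be any Artinian local ring.*

1. *The following are equivalent: $R\cong S/\operatorname{soc}S$ for an Artinian Gorenstein local ring $S$; there is a surjection $\omega\to\mathfrak m$; $\mathfrak m\cong\mathfrak m^\vee$.*
2. *If $s(R)\le 2$, then $g(R)=s(R)$. Thus $g(R)\le2$ if and only if $R$ has a self-dual ideal of colength at most $2$.*
3. *If $s(R)=3$, then $g(R)\in\{3,4\}$.*

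Part (1) settles the remaining cases of residue characteristic $2$. Part (2) removes both hypotheses from Ananthnarayan's theorem, and is new even in characteristic zero. The next theorem shows that Theorem A is optimal, and answers all three questions negatively.

**Theorem B.** *Let $k$ be any field.*

1. *The ring $R=k[y,z,u,v]/(y^2,z^2,u^2,v^2,uv,yu,zv)$ has $s(R)=3$ and $g(R)=4$.*
2. *The ring $R=k[x_1,x_2,y_1,y_2]/\big((x_1,x_2)^2+(y_1,y_2)^2\big)$ has $g(R)>\ell(R/\operatorname{soc}R)=5$.*
3. *For every $c\ge4$ there are finite local $k$-algebras $R$ with $\mathfrak m^3=0$, $s(R)=c$, and $g(R)$ arbitrarily large.*

Together these give:

| $c$ | $0$ | $1$ | $2$ | $3$ | $\ge4$ |
|---|---|---|---|---|---|
| $\sup\{g(R):s(R)=c\}$ | $0$ | $1$ | $2$ | $4$ | $\infty$ |

Theorem A follows from a result about ideals of arbitrary colength.

**Theorem C.** *Let $\mathfrak a\ne R$ be a self-dual ideal, and put $Q=R/\mathfrak a$.*

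1. *The ideal $\mathfrak a$ is symmetrically self-dual in each of the following cases:*
   * *(a) $Q$ is a principal ideal ring, or $\ell(Q)\le3$, or $Q$ is Gorenstein of length $4$;*
   * *(b) $2$ is a unit, and no nonzero direct summand of $\mathfrak a$ is annihilated by $\mathfrak a$.*
2. *Suppose $\mathfrak a$ is symmetrically self-dual. Then $g(R)\le\ell(C)$ for every Artinian local complete intersection $C$ mapping onto $Q$. If $Q$ is itself a complete intersection, then $R$ has a Gorenstein cover $S$ with $\ell(S)-\ell(R)=\ell(Q)$.*

*Moreover, every non-Gorenstein $R$ satisfies*

$$s^+(R)\le g(R)\le 2^{\,s^+(R)-1}.\tag{1.1}$$

The condition on summands in (b) holds if $\mathfrak a\cap(0:\mathfrak a)\subseteq\mathfrak m\mathfrak a$. So Theorem C contains [A1, Corollaries 5.2 and 5.4], and it removes the hypothesis $I\subseteq K^2$ from the first of them. It also answers [A1, Question 3.10] positively whenever $R/\mathfrak a$ is a principal ideal ring.

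## 2. Covers and symmetric maps

The facts in this section are essentially in [A1, §3]. We include the short proofs.

Call a linear map $f\colon\omega\to R$ *symmetric* if $f(w)w'=f(w')w$ for all $w,w'\in\omega$. Let $\operatorname{tr}\omega$ be the sum of the images of all linear maps $\omega\to R$.

**Lemma 2.1.** *Every self-dual ideal is contained in $\operatorname{tr}\omega$. An ideal is symmetrically self-dual if and only if it is the image of a symmetric map $\omega\to R$.*

*Proof.* Let $B$ be a perfect form on an ideal $\mathfrak a$. Define $f\colon\omega\to\mathfrak a$ by requiring $B(f(w),a)=aw$ for all $a\in\mathfrak a$. The restriction map $\omega=R^\vee\to\mathfrak a^\vee$ is onto, so $f$ is onto. Since $B(f(w),f(w'))=f(w')w$, the map $f$ is symmetric if $B$ is.

Conversely, let $f$ be symmetric. Then
$$B(f(w),f(w')):=f(w)w'=f(w')w$$
is a well-defined symmetric form on $f(\omega)$. It is perfect because $\omega$ is faithful. ∎

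**Lemma 2.2.** *One has*
$$\ell(R/\operatorname{tr}\omega)\le s(R)\le s^+(R)\le g(R).$$
*Moreover, let $\tau\supseteq\operatorname{tr}\omega$ be an ideal, and suppose $R=S/\mathfrak b$ with $S$ a Gorenstein cover and $\ell(\mathfrak b)\le\ell(R/\tau)$. Then $\ell(\mathfrak b)=\ell(R/\tau)$, and the preimage of $\tau$ in $S$ is $(0:_S\mathfrak b)$.*

*Proof.* For any Gorenstein cover $S$ with $R=S/\mathfrak b$, we may take $\omega=(0:_S\mathfrak b)$. The projection $S\to R$ restricts to a symmetric map $\omega\to R$ with image $\mathfrak a=(\omega+\mathfrak b)/\mathfrak b$. For any ideal $\tau\supseteq\operatorname{tr}\omega$ we get
$$\ell(R/\tau)\le \ell(R/\mathfrak a)=\ell(S/(\omega+\mathfrak b))\le\ell(S/\omega)=\ell(\mathfrak b).$$
With Lemma 2.1, this proves the first assertion. If $\ell(\mathfrak b)\le\ell(R/\tau)$, equality holds throughout, so $\mathfrak a=\tau$ and $\mathfrak b\subseteq\omega$. ∎

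## 3. Making a form symmetric

For a form $B$, write $B^t(x,y)=B(y,x)$. A form $A$ is *alternating* if $A(x,x)=0$ for all $x$.

Huneke and Vraciu symmetrize by passing to $B+B^t$, which can be degenerate. We instead correct $B$ on one indecomposable summand at a time. The first lemma is a version of an identity used in [HV] and [A1, Remark 4.5].

**Lemma 3.1.** *If $B$ is a form on a direct summand of an ideal $\mathfrak a$, then $\mathfrak a(B-B^t)=0$.*

*Proof.* Extend $B$ by zero to a form on $\mathfrak a$. For $x,y,z\in\mathfrak a$,
$$zB(x,y)=B(zx,y)=B(z,xy)=B(zy,x)=zB(y,x).\qquad ∎$$

**Lemma 3.2.** *Let $Q=R/\mathfrak a$ be as in Theorem C(1)(a), and let $L$ be a finitely generated indecomposable $Q$-module. Then every alternating form $A$ on $L$ satisfies $\mathfrak mA=0$.*

*Proof.* If $Q$ is a principal ideal ring, then $L$ is cyclic and $A=0$.

Suppose $\ell(Q)\le3$ and $Q$ is not a principal ideal ring. Its maximal ideal then has square zero and has a $k$-basis $y,z$. A minimal presentation matrix of $L$ can be written as $yU+zV$, with $U,V$ matrices over $k$. Invertible matrices over $k$ lift to invertible matrices over $Q$. Therefore equivalent pencils $yU+zV$ present isomorphic modules, whether or not $Q$ contains a field.

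We use Kronecker's classification of pencils over an arbitrary field [B, §4.3]. Every pencil is equivalent to a block diagonal one, in which each block is either a zero column with no rows or one of the following. We list the columns of a block in terms of the standard vectors $e_1,\dots,e_d$, where $d\ge1$.

* The columns $ye_i-ze_{i+1}$ for $1\le i<d$.
* The same columns, together with $ze_1$ and $ye_d$.
* The same columns, together with one column $ye_d-z\sum_j\alpha_je_j$, where $\alpha_j\in k$. In this case $y$ and $z$ may also be interchanged.

Since $L$ is indecomposable, we may assume that it has generators $e_1,\dots,e_d$ with $ye_i=ze_{i+1}$ for $i<d$.

We show that $y$ and $z$ annihilate $A(e_i,e_j)$ for $i\le j$, by induction on $j-i$. This is clear for $i=j$. For $i<j$, the induction hypothesis gives
$$yA(e_i,e_j)=zA(e_{i+1},e_j)=0,\qquad zA(e_i,e_j)=yA(e_i,e_{j-1})=0.$$
Hence $\mathfrak mA=0$.

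Finally, let $Q$ be Gorenstein of length $4$. If $\operatorname{soc}Q$ does not annihilate $L$, then $L$ contains a copy of the injective $Q$-module $Q$. So $L\cong Q$ and $A=0$. Otherwise $L$ is a module over $Q/\operatorname{soc}Q$, which has length $3$, and the earlier cases apply. ∎

**Lemma 3.3.** *Let $Q$ be as in Lemma 3.2, and let $A$ be an alternating form on a finitely generated $Q$-module $L$. Then $A=D-D^t$ for some form $D$ on $L$. If $L$ is indecomposable, one can choose $D$ with $\mathfrak mD=0$.*

*Proof.* Suppose $L$ is indecomposable. By Lemma 3.2, $A$ comes from an alternating $k$-bilinear form on $L/\mathfrak mL$ with values in $\operatorname{soc}\omega\cong k$. Let $D$ be given by the strictly upper triangular part of its matrix.

In general, write $L=\bigoplus L_i$ with each $L_i$ indecomposable. Define $D$ on $L_i\times L_i$ as above. On $L_i\times L_j$, put $D=A$ if $i<j$ and $D=0$ if $i>j$. ∎

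**Proof of Theorem C(1).** Since $\mathfrak a\cong\mathfrak a^\vee$, the Krull–Schmidt theorem shows that an indecomposable module and its dual occur in $\mathfrak a$ with the same multiplicity. So $\mathfrak a$ is a direct sum of self-dual indecomposable modules and modules of the shape $L\oplus L^\vee$. The latter carry the usual hyperbolic form
$$((x,\phi),(x',\phi'))\mapsto\phi(x')+\phi'(x),$$
which is perfect and symmetric.

It therefore suffices to treat a self-dual indecomposable summand $M$ of $\mathfrak a$. Let $B$ be a perfect form on $M$, and put $A=B-B^t$. If $\mathfrak mM=0$, then $M\cong k$ and $B$ is already symmetric. So assume $\mathfrak mM\ne0$.

We claim that there are a form $D$ on $M$ and an ideal $\mathfrak d$ such that
$$D-D^t=A,\qquad \mathfrak dD=0,\qquad \mathfrak dM\ne0.$$

* If $\mathfrak aM\ne0$, take $\mathfrak d=\mathfrak a$. By Lemma 3.1, $A$ comes from an alternating form on the $Q$-module $M/\mathfrak aM$. In case (a), apply Lemma 3.3 to that module. In case (b), take $D=A/2$.
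* If $\mathfrak aM=0$, we are in case (a), and $M$ is an indecomposable $Q$-module. Take $\mathfrak d=\mathfrak m$ and use the last sentence of Lemma 3.3.

This proves the claim. The form $B-D$ is symmetric, and it remains to show that it is perfect.

Since $B$ is perfect, there is $\varphi\in\operatorname{End}_R(M)$ with $D(x,y)=B(\varphi x,y)$, and $\mathfrak d\varphi=0$. As $\mathfrak dM\ne0$, the map $\varphi$ is not an automorphism. By Fitting's lemma it is nilpotent. Hence $1-\varphi$ is invertible, and $(B-D)(x,y)=B((1-\varphi)x,y)$ is perfect. ∎

## 4. Constructing covers

Symmetry enters through Koszul relations, as in [A1, Theorem 5.1]. The description of a cover by an equation $KF=\omega$ follows the inverse system viewpoint of [ES, EH]. The additional steps are a fiber product and the adjunction of variables. They remove all conditions on the defining ideal of $R$.

**Proof of Theorem C(2).** By Lemma 2.1, there is a symmetric map $f\colon\omega\to R$ with image $\mathfrak a$.

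The fiber product $P=R\times_QC$ is an Artinian local ring mapping onto both $R$ and $C$. The kernel of $P\to C$ is $\mathfrak a\times0$. By Cohen's structure theorem, there is a regular local ring $T_0$ mapping onto $P$. Since $C$ is a complete intersection, the kernel of $T_0\to C$ is generated by a regular sequence $u_1,\dots,u_n$ [BH, Theorem 2.3.3]. The images $\bar u_i\in R$ generate $\mathfrak a$.

Choose $w_1,\dots,w_n\in\omega$ with $f(w_i)=\bar u_i$. Choose also generators $w_{n+1},\dots,w_p$ of $\ker f$. Then $w_1,\dots,w_p$ generate $\omega$.

Let $T=T_0[[u_{n+1},\dots,u_p]]$, where the new variables map to $0$ in $R$. Put
$$I=\ker(T\to R),\qquad K=(u_1,\dots,u_p)\subseteq T.$$
Then $u_1,\dots,u_p$ is a regular sequence, $T/K\cong C$, and $f(w_i)=\bar u_i$ for every $i\le p$. By symmetry,
$$u_iw_j=f(w_i)w_j=f(w_j)w_i=u_jw_i\qquad\text{for all }i,j.$$
The relations on a regular sequence are generated by the Koszul relations. So $u_i\mapsto w_i$ defines a $T$-linear surjection $K\to\omega$.

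Let $E$ be the injective hull of $k$ over $T$, and identify $\omega$ with $(0:_EI)$. The map $K\to\omega\subseteq E$ extends to a map $T\to E$. Thus there is $F\in E$ with $KF=\omega$.

Put $J=\operatorname{ann}_TF$ and $S=T/J\cong TF$. Since $TF/\omega\cong T/(K+J)$, the ring $S$ is Artinian, and
$$\ell(S)-\ell(R)=\ell(T/(K+J))\le\ell(C).$$
It is Gorenstein, because it embeds in $E$ and so has simple socle. It maps onto $R$, because $J\subseteq\operatorname{ann}_T\omega=I$.

If $C=Q$, then $J\subseteq I\subseteq K$, and so $\ell(S)-\ell(R)=\ell(T/K)=\ell(Q)$. ∎

**Lemma 4.1.** *An Artinian local ring $Q$ of length $c$ is a quotient of an Artinian local complete intersection of length at most $2^{c-1}$.*

*Proof.* Write $Q=T/L$ with $(T,\mathfrak n)$ regular local. Choose ideals $\mathfrak n=L_1\supset\dots\supset L_c=L$ with simple successive quotients. We construct parameter ideals $K_i\subseteq L_i$ of colength at most $2^{i-1}$, starting with $K_1=\mathfrak n$.

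Let $K_i=(u_1,\dots,u_d)$, where $d=\dim T$. If $K_i\subseteq L_{i+1}$, put $K_{i+1}=K_i$. Otherwise we may assume that $u_1$ generates $L_i/L_{i+1}$. After subtracting multiples of $u_1$ from the other generators, we may also assume $u_2,\dots,u_d\in L_{i+1}$. Put
$$K_{i+1}=(u_1^2,u_2,\dots,u_d)\subseteq L_{i+1}.$$
The module $K_i/K_{i+1}$ is cyclic and annihilated by $K_i$, so the colength at most doubles. The ring $T/K_c$ has the required properties. ∎

**Proof of (1.1).** The lower bound is in Lemma 2.2. If $R$ is not Gorenstein, every self-dual ideal is proper. The upper bound then follows from Theorem C(2) and Lemma 4.1. ∎

**Proof of Theorem A.** (1) If $R=S/\operatorname{soc}S$, then $\omega\cong(0:_S\operatorname{soc}S)$ is the maximal ideal of $S$, and it maps onto $\mathfrak m$.

A surjection $\omega\to\mathfrak m$ has kernel of length one, which must be $\operatorname{soc}\omega$. So it gives $\mathfrak m\cong\omega/\operatorname{soc}\omega\cong\mathfrak m^\vee$.

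If $\mathfrak m\cong\mathfrak m^\vee$, apply Theorem C(1)(a) and (2) with $Q=k$. This gives a Gorenstein cover $S\to R$ whose kernel has length one. That kernel is $\operatorname{soc}S$.

(2) and (3). If $s(R)=0$, then $R\cong\omega$ and $g(R)=0$. If $1\le s(R)\le3$, then $s^+(R)=s(R)$ by Theorem C(1)(a). Now (1.1) gives $s(R)\le g(R)\le2^{s(R)-1}$. ∎

## 5. Two monomial examples

For a finite local $k$-algebra $R$ with residue field $k$, we have $\omega=\operatorname{Hom}_k(R,k)$. If $R$ is defined by monomials, then $\omega$ is generated by the dual basis vectors $\mu^*$ of the socle monomials $\mu$. Every variable not dividing $\mu$ annihilates $\mu^*$. Hence
$$\operatorname{tr}\omega\subseteq\sum_{\mu}\big(0:_R(\text{variables not dividing }\mu)\big).\tag{5.1}$$

**Lemma 5.1.** *Let $R=k[X_1,\dots,X_n]/I$ be Artinian, with $I$ a monomial ideal and with socle monomials $\mu_1,\dots,\mu_r$. Suppose that each $\mu_i\mu_j$, including the case $i=j$, is a product of two monomials of $I$. Let $\tau$ be an ideal containing $\operatorname{tr}\omega$ and $\operatorname{soc}R$, with $\ell(\tau)<2r$. Then $g(R)>\ell(R/\tau)$.*

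*Proof.* Suppose $R=S/\mathfrak b$, with $S$ a Gorenstein cover and $\ell(\mathfrak b)\le\ell(R/\tau)$. We do not assume that $S$ is a $k$-algebra. Let $J\supseteq\mathfrak b$ be the preimage of $\operatorname{soc}R$. By Lemma 2.2, $\ell(\mathfrak b)=\ell(R/\tau)$ and $J\mathfrak b=0$. In particular, $\mathfrak b^2=0$.

Lift the variables to $S$, and let $\tilde\mu_i$ be the resulting lifts of the monomials $\mu_i$. By hypothesis, $\tilde\mu_i\tilde\mu_j\in\mathfrak b^2=0$. The $\tilde\mu_i$ and $\mathfrak b$ generate $J$, so $J^2=0$.

Since $S$ is Gorenstein, it follows that $\ell(J)\le\ell(0:_SJ)=\ell(S)-\ell(J)$. Thus
$$2(\ell(\mathfrak b)+r)\le\ell(R)+\ell(\mathfrak b).$$
This says $2r\le\ell(R)-\ell(\mathfrak b)=\ell(\tau)$, a contradiction. ∎

**Proof of Theorem B(1).** The ring has basis $1,y,z,u,v,yz,zu,yv$. Its socle monomials are $yz,zu,yv$. Consider the ideal
$$\tau=(u,v,yz)=\langle u,zu\rangle\oplus\langle v,yv\rangle\oplus\langle yz\rangle,$$
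of length $5$ and colength $3$. Its three summands are isomorphic to the Gorenstein quotients $k[z]/(z^2)$, $k[y]/(y^2)$ and $k$ of $R$. Hence $\tau$ is self-dual.

The three annihilators in (5.1) are
$$0:(u,v)=\tau,\qquad 0:(y,v)=ku+\operatorname{soc}R,\qquad 0:(z,u)=kv+\operatorname{soc}R.$$
So $\operatorname{tr}\omega\subseteq\tau$, and Lemma 2.2 gives $s(R)=3$.

The square of each socle monomial is a product of two squares of variables. The other products factor as
$$(yz)(zu)=z^2\cdot yu,\qquad (yz)(yv)=y^2\cdot zv,\qquad (zu)(yv)=yu\cdot zv.$$
Since $5<2\cdot 3$, Lemma 5.1 gives $g(R)>3$. By Theorem A(3), $g(R)=4$. ∎

**Proof of Theorem B(2).** The ring has length $9$, and its socle monomials are the four products $x_iy_j$. For all $i,j$,
$$0:(x_i,y_j)=(x_1,x_2)\cap(y_1,y_2)=\operatorname{soc}R.$$
So $\operatorname{tr}\omega\subseteq\operatorname{soc}R$ by (5.1). Also, $(x_iy_j)(x_{i'}y_{j'})=(x_ix_{i'})(y_jy_{j'})$ is a product of two defining monomials. Lemma 5.1 with $\tau=\operatorname{soc}R$ gives $g(R)>5$. ∎

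## 6. Unbounded Gorenstein colength

Fix a field $k$, and write $M'=\operatorname{Hom}_k(M,k)$. Over a finite local $k$-algebra with residue field $k$, we have $M^\vee\cong M'$.

Call a $k$-bilinear map $\beta\colon M\times M\to k$ *invariant* if $\beta(rx,y)=\beta(x,ry)$ for all ring elements $r$. Then $M$ is self-dual if and only if it has a nondegenerate invariant pairing.

We construct self-dual modules on which every symmetric invariant pairing has a large radical. They come from a noncommutative algebra. An *involution* will mean a $k$-linear anti-automorphism whose square is the identity.

**Lemma 6.1.** *For every $n\ge1$ there is a finite-dimensional $k$-algebra $\Lambda$ with an involution $*$ such that:*

1. *$\Lambda$ is generated by two elements fixed by $*$;*
2. *there is $\lambda\in\Lambda'$ for which $(p,q)\mapsto\lambda(pq)$ is nondegenerate;*
3. *$\Lambda$ has an $n$-dimensional ideal $\Delta$, all of whose elements have the form $w-w^*$.*

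*Proof.* Define an algebra $H=k[b]/(b^e)$ and an automorphism $\sigma$ of $H$ by
$$
\begin{cases}
e=2,\quad\sigma(b)=-b&\text{if }\operatorname{char}k\ne2,\\
e=3,\quad\sigma(b)=b+b^2&\text{if }\operatorname{char}k=2.
\end{cases}
$$
In both cases $\sigma^2=1$. Let $\Lambda_0=H\oplus aH$ be the truncated skew polynomial ring with $a^2=0$ and $pa=a\sigma(p)$ for $p\in H$. Explicitly,
$$(p+aq)(p_1+aq_1)=pp_1+a\big(\sigma(p)q_1+qp_1\big).$$
This formula shows that $(p+aq)^*=p+a\sigma(q)$ is an involution. It fixes $a$ and $b$.

The element $\delta=ab^{e-1}$ is annihilated on both sides by $a$ and $b$, so it spans an ideal. Moreover,
$$ab-(ab)^*=a(b-\sigma(b))$$
equals $2\delta$ in the first case and $\delta$ in the second. In both cases it is a nonzero multiple of $\delta$.

Every nonzero left ideal contains $\delta$. Indeed, after left multiplication by $a$ if necessary, it contains an element $aq$ with $q\ne0$. It then contains $Haq=aHq$, which contains $\delta$. Consequently, for any functional $\lambda_0$ with $\lambda_0(\delta)\neq0$, the pairing $(x,y)\mapsto\lambda_0(xy)$ is nondegenerate.

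Choose a separable monic polynomial $h\in k[t]$ of degree $n$. One can take $t^n-1$ if $n\ne0$ in $k$, and $t^n-t$ otherwise. Put
$$Z=k[t]/(h),\qquad\Lambda=\Lambda_0\otimes_kZ,$$
and let $*$ act trivially on $Z$. Then (3) holds with $\Delta=\delta\otimes Z$. Property (2) holds with $\lambda=\lambda_0\otimes\lambda_Z$, where $\lambda_Z$ takes the coefficient of $t^{n-1}$.

For (1), we show that $a+t$ and $b$ generate $\Lambda$. Write $\dot h$ for the derivative of $h$. Since $a^2=0$ and $t$ is central,
$$h(a+t)=\dot h(t)\,a=\dot h(a+t)\,a.$$
The element $\dot h(a+t)$ is a unit, being the central unit $\dot h(t)$ plus a nilpotent element. Its inverse is a polynomial in it, because $\Lambda$ is finite-dimensional. Hence $a\in k[a+t]$, and then also $t\in k[a+t]$. ∎

**Lemma 6.2.** *For every $n\ge 1$, the ring $Q_0=k[x_1,x_2,x_3]/(x_1,x_2,x_3)^2$ has a finitely generated self-dual module $N_0$ on which every symmetric invariant pairing has radical of dimension at least $n$.*

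*Proof.* Take $\Lambda$ from Lemma 6.1. Put $\xi_1=1$, and let $\xi_2,\xi_3$ be generators fixed by $*$. Define
$$N_0=\Lambda\oplus\Lambda,\qquad x_i(p,q)=(0,\xi_ip).$$
The pairing
$$\big((p,q),(p_1,q_1)\big)\mapsto\lambda(p^*q_1)+\lambda(q^*p_1)$$
is nondegenerate. It is invariant, since applying $x_i$ to either argument gives $\lambda(p^*\xi_ip_1)$. So $N_0$ is self-dual.

Now let $\beta$ be a symmetric invariant pairing on $N_0$. The subspace $0\oplus\Lambda=x_1N_0$ is orthogonal to itself, because $x_1^2=0$. Put $\gamma(p,q)=\beta((p,0),(0,q))$. Invariance and symmetry give
$$\gamma(p,\xi_iq)=\beta\big((p,0),x_i(q,0)\big)=\beta\big((q,0),x_i(p,0)\big)=\gamma(q,\xi_ip).$$
For $i=1$, this says that $\gamma$ is symmetric. Therefore $\gamma(\xi_ip,q)=\gamma(p,\xi_iq)$ for all $i$. Since the $\xi_i$ generate $\Lambda$ and are fixed by $*$,
$$\gamma(wp,q)=\gamma(p,w^*q)\qquad\text{for all }w\in\Lambda.$$

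Put $\mu(w)=\gamma(1,w)$. Then $\gamma(p,q)=\mu(p^*q)$, and $\mu(w^*)=\gamma(w,1)=\mu(w)$. So $\mu$ vanishes on $\Delta$. As $\Delta$ is an ideal, $\gamma(\Lambda,\Delta)=0$. Hence $0\oplus\Delta$ lies in the radical of $\beta$. ∎

**Theorem 6.3.** *Let $Q$ be a finite local $k$-algebra with residue field $k$, length $c$, and embedding dimension at least $3$. For every $n\ge 1$ there is a self-dual $Q$-module $N$ such that the idealization $R=Q\ltimes N$ satisfies*
$$s(R)=c,\qquad g(R)\ge s^+(R)\ge n-c(2c+3).$$

*Proof.* Choose a surjection $Q\to Q_0$, and regard the module $N_0$ of Lemma 6.2 as a $Q$-module. Put
$$N=N_0\oplus(Q\oplus Q')^{c+1}.$$
In $R=Q\ltimes N$, the ideal $N$ has square zero, is self-dual, and has colength $c$. As a $Q$-module, $\omega=R'=Q'\oplus N'$.

We first show that $\operatorname{tr}\omega\subseteq N$. Since $N^2=0$, every functional in $N\omega$ vanishes on $N$. Hence $\dim_kN\omega\le c$. Let $f\colon\omega\to R$ be $R$-linear, let $w\in\omega$, and write $f(w)=q+x$ with $q\in Q$ and $x\in N$. Then
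$$qN=f(w)N=f(Nw)$$
has dimension at most $c$. Since $Q^{c+1}$ is a summand of $N$, this forces $q=0$. Thus $\operatorname{tr}\omega\subseteq N$, and Lemma 2.2 gives $s(R)=c$.

By Lemma 2.1, there is a symmetric map $f\colon\omega\to R$ whose image has colength $s^+(R)$. Since $\ell(\omega)=\ell(R)$, its kernel has dimension $s^+(R)$. The pairing
$$\beta(w,w_1)=\big(f(w)w_1\big)(1)=w_1(f(w))$$
on $\omega$ is symmetric and invariant, and its radical is $\ker f$.

The $Q$-submodule $N_0'\cong N_0$ of $\omega$ has codimension $d=c+2c(c+1)=c(2c+3)$. By Lemma 6.2, the restriction of $\beta$ to $N_0'$ has a radical $U$ of dimension at least $n$. Orthogonality to a vector space complement of $N_0'$ imposes at most $d$ linear conditions on $U$. So the radical of $\beta$ has dimension at least $n-d$. Hence $g(R)\ge s^+(R)\ge n-d$. ∎

**Proof of Theorem B(3).** Apply Theorem 6.3 to $Q=k[x_1,\dots,x_{c-1}]/(x_1,\dots,x_{c-1})^2$, and let $n\to\infty$. The maximal ideal of $Q\ltimes N$ has cube zero. ∎

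Theorem 6.3 also applies to the complete intersection $Q=k[x,y,z]/(x^2,y^2,z^2)$. So the symmetry hypothesis in Theorem C(2) and the condition on summands in Theorem C(1)(b) cannot be omitted.

## References

Numbered statements from [A1], [A2] and [K] refer to the arXiv versions.

[A1] H. Ananthnarayan, *The Gorenstein colength of an Artinian local ring*, J. Algebra 320 (2008), 3438–3446. arXiv:0705.2186.

[A2] H. Ananthnarayan, *Computing Gorenstein colength*, J. Commut. Algebra 1 (2009). arXiv:0810.4542.

[AAM] H. Ananthnarayan, L. L. Avramov and W. F. Moore, *Connected sums of Gorenstein local rings*, J. Reine Angew. Math. 667 (2012). arXiv:1005.1304.

[B] D. J. Benson, *Representations and Cohomology I*, Cambridge University Press, 1991.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[EH] J. Elias and R. Homs, *On low Gorenstein colength*, J. Algebra 513 (2018).

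[EHM] J. Elias, R. Homs and B. Mourrain, *Computing minimal Gorenstein covers*, J. Pure Appl. Algebra 224 (2020). arXiv:1901.04165.

[ES] J. Elias and M. Silva Takatuji, *On Teter rings*, Proc. Roy. Soc. Edinburgh Sect. A 147 (2017).

[HV] C. Huneke and A. Vraciu, *Rings that are almost Gorenstein*, Pacific J. Math. 225 (2006), 85–102. arXiv:math/0403306.

[K] T. Kobayashi, *Local rings with self-dual maximal ideal*, arXiv:1812.10341.

[T] W. Teter, *Rings which are a factor of a Gorenstein ring by its socle*, Invent. Math. 23 (1974), 153–162.
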